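\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\arrow}{\longrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:} }
\newcommand{\eop}{\ \hbox{\vrule width 5pt height 5pt depth 0pt}\medskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

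\begin{document}

\begin{center}
{\LARGE\bf Deformation classes of complex structures\\[2mm]
on products of odd-dimensional spheres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
On each of the manifolds $S^1\times S^5$ and $S^3\times S^3$, all almost
complex structures with a given orientation are homotopic. We show that
these manifolds nevertheless carry infinitely many deformation classes of
complex structures. We also find infinitely many deformation classes in one
homotopy class on $S^1\times S^{2n-1}$ for odd $n\geq 3$, and on
$S^{2p-1}\times S^{2q-1}$ for $p,q\geq 3$. The classes are separated by the
multiplicities of an elliptic Seifert fibration, which we prove to be
invariant under arbitrary deformations when it has enough multiple fibres.
As in locally conformally K\"ahler geometry, the polarization is replaced by
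a line bundle with vanishing Chern class. We also determine the whole
deformation class of a Brieskorn--Van de Ven manifold with pairwise coprime
exponents. All its members are Vaisman manifolds.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Complex structures on products of spheres}

Two compact complex manifolds are called {\bf deformation equivalent} if they
are joined by a finite chain of proper holomorphic submersions over the disc
(see \cite{Catanese}). By Kuranishi's theorem, two complex structures lying
in the same connected component of the space of all complex structures on a
given manifold are deformation equivalent.

Every product of two odd-dimensional spheres is a complex manifold, by the
constructions of Hopf and of Calabi and Eckmann (\cite{CE}). On
$S^1\times S^3$ there is nothing else to find: Kodaira proved that each
complex structure on it is a Hopf surface (\cite{Kodaira}). In higher
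dimension, Brieskorn and Van de Ven obtained many other structures from
weighted homogeneous singularities (\cite{BV}). More examples were given in
\cite{Maeda}, \cite{Tsuji} and \cite{LN}. This leads to the problem of
deciding which of these structures can be deformed into one another, and how
many deformation classes there are. For $S^1\times S^{2n-1}$, a discussion
of such deformations ``in the large'' is found in \cite{MNV}.

An obvious invariant is the homotopy class of the underlying almost complex
structure. Morita computed it for the Brieskorn--Van de Ven manifolds
(\cite{Morita}). For even $n$, it produces infinitely many deformation
classes on $S^1\times S^{2n-1}$. On all other products of two odd-dimensional
spheres of dimension at least 6 it takes only finitely many values, and on
$S^1\times S^5$ and $S^3\times S^3$ it records just the orientation. The usual
holomorphic invariants, such as the Hodge numbers, the algebraic dimension
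and the Kodaira dimension, can jump in non-K\"ahler families. We know of no
published result separating two homotopic complex structures on these
manifolds.

\begin{theorem}\label{main}
Let $S=S^{2p-1}\times S^{2q-1}$, where either $p=1$ and $q\geq 3$, or
$p=q=2$, or $p,q\geq 3$. Then $S$ carries infinitely many complex structures
which are pairwise not deformation equivalent. Unless $p=1$ and $q$ is even,
they can be chosen in a single homotopy class of almost complex structures.
\end{theorem}

For $p=1$ we can describe the deformation classes completely. Let $n\geq 3$
and $k\geq n+1$. Let $a=(a_1,\dots,a_k)$ be pairwise coprime integers,
$a_i\geq 2$, with product $N$. Let $\ell=(\ell_1,\dots,\ell_k)$ be linear
forms on $\C^n$, any $n$ of which are independent. Consider the complex
manifold
\begin{equation}\label{cone}
X(a,\ell):=\{(y,z)\in(\C^n\backslash 0)\times\C^k\ \mid\
z_i^{a_i}=\ell_i(y),\ i=1,\dots,k\}
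\end{equation}
with the $\C^*$-action
$\lambda\cdot(y,z)=(\lambda^Ny,\lambda^{N/a_1}z_1,\dots,\lambda^{N/a_k}z_k)$.
For $0<|\alpha|<1$, put
\[
M(a,\ell,\alpha):=X(a,\ell)/\langle\alpha\rangle .
\]
This is a submanifold of a diagonal Hopf manifold, hence it is Vaisman. It is
diffeomorphic to the product of $S^1$ and a homotopy sphere
(Lemma \ref{spheres}). For $k=n+1$, the manifold \eqref{cone} is the
punctured hypersurface $\sum z_i^{a_i}=0$, and we recover the
Brieskorn--Van de Ven manifolds with pairwise coprime exponents.

\begin{theorem}\label{explicit}
The deformation class of $M(a,\ell,\alpha)$ consists precisely of the
manifolds $M(a,\ell',\alpha')$ with the same exponents. Two of them are
biholomorphic if and only if the numbers $\alpha$ coincide and the ordered
hyperplane arrangements $\{\ell_i=0\}$ are projectively equivalent.
\end{theorem}

Thus this class depends on $(n-1)(k-n-1)+1$ moduli. Taking $n=3$, we obtain
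deformation classes of arbitrarily large dimension on $S^1\times S^5$.

\subsection{The Seifert type as a deformation invariant}

In all our examples an elliptic curve $E$ acts holomorphically on $M$. We
call such an $M$ {\bf a Seifert manifold}. A hypersurface fixed pointwise by
a non-trivial subgroup of $E$ is {\bf a branch divisor}, and the order of its
pointwise stabilizer is its {\bf multiplicity}. A Seifert manifold with
$b_2=0$ and sufficiently many branch divisors will be called
{\bf well branched} (Definition \ref{wb}). Both theorems above are deduced
from the following one.

\begin{theorem}\label{invariance}
Let $M$ be a well branched Seifert manifold, and $M'$ a compact complex
manifold deformation equivalent to $M$. Then $\Aut^0(M')$ is an elliptic
curve, and $M'$ is a well branched Seifert manifold of the same Seifert type
(Definition \ref{type}). In particular, $M$ and $M'$ have the same
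multiplicities.
\end{theorem}

Nothing is assumed about metrics or meromorphic functions on the manifolds
occurring in the deformation. For elliptic surfaces, the behaviour of
multiple fibres in families goes back to Kodaira and Iitaka (\cite{Iitaka}),
whose arguments use the classification of surfaces.

\subsection{The weight bundle and the Lee flow}

Our approach has parallels in the work of Ornea and Verbitsky on locally
conformally K\"ahler (LCK) manifolds, \cite{OV}. There, the part of a
polarization is played by the weight bundle. This line bundle is flat, so its
positivity is seen only in Bott--Chern cohomology, and automorphic functions
take the place of sections of an ample bundle. In the same paper, a Lee flow
with closed orbits is used, through averaging, to compare an arbitrary
LCK-structure with a Vaisman one on the same complex manifold.

In our setting the complex structure varies. On
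$M(a,\ell,\alpha)$ the canonical bundle is flat, and for real $\alpha$ it is
a non-zero real power of the LCK weight bundle. By analogy, we call
$W=K^{\pm1}$ the weight bundle. It is defined on every deformation, with
or without an LCK metric, and even when the manifold is simply connected. Its
Bott--Chern class has positive degree with respect to a Gauduchon metric, but
zero degree on each curve. We use the first property to show that the sections
of $W^m$ still cut out curves in a limit. The second one forces these curves
to be elliptic and to avoid the base locus. This keeps the periods of the Lee
flow bounded, so the flow extends to the limit.

Averaging over this flow shows that the branch divisors persist. They provide
sections of $W^m$ without common zeros, and the argument can be repeated from
the limit manifold.

Some hypothesis of this kind is needed to keep the positivity. Take the
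degeneration of $\PP^1\times\PP^1$ to the Hirzebruch surface $\mathbb F_2$,
remove the zero section from the relative canonical bundle, and divide by
$\langle\alpha\rangle$. The general fibre is Vaisman. The special fibre is
not, because it contains a rational curve.

\section{Seifert manifolds}

Throughout the paper, manifolds are connected, and $n=\dim_\C M\geq 2$. For
Seifert bundles and orbifold line bundles we refer to \cite{Kollar}.

\subsection{Actions of elliptic curves}

\begin{definition}
A {\bf Seifert manifold} is a compact complex manifold $M$ with an effective
holomorphic action of an elliptic curve $E$. The quotient $P=M/E$ is called
its {\bf base}.
\end{definition}

A finite-dimensional holomorphic representation of $E$ is trivial, because
$E$ is compact and connected. We shall use the following consequences of this
fact.
\begin{itemize}
\item $E$ has no fixed points, since it would act trivially on the tangent
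space at such a point. Hence its generating vector field $\xi$ has no zeros,
the stabilizers are finite, and $P$ is a compact complex orbifold of
dimension $n-1$.
\item $E$ acts trivially on $H^q(M,\OO)$, $H^q(M,TM)$ and $H^0(M,K_M^m)$,
$m\in\Z$. It is central in $\Aut^0(M)$.
\item A holomorphic line bundle on $M$ has at most one $E$-equivariant
structure.
\end{itemize}
Equivariant line bundles on $M$ are the same as orbifold line bundles on $P$,
and some power of each of them descends to the underlying complex space.
Since $\xi$ trivializes the tangent bundle of the orbits, $K_M$ corresponds
to the orbifold canonical bundle $K_P$.

A branch divisor $D$ is a smooth $E$-invariant hypersurface, so it has a
class $[D]\in H^2(P,\Q)$. The stabilizer of a point is abelian, and can be
diagonalized on a slice transversal to the orbit. The branch divisors through
this point become coordinate hyperplanes of the slice. Therefore,
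\begin{equation}\label{nmeet}
\text{no $n$ distinct branch divisors have a common point.}
\end{equation}

\begin{definition}\label{type}
The {\bf Seifert type} of $M$ is the isomorphism class of the following data:
the smooth manifold $M$, the action of the real 2-torus underlying $E$, and
the homotopy class of the complex structure among invariant almost complex
structures.
\end{definition}

The ring $H^*(P,\Q)$ is the equivariant cohomology of $M$. The class
$c_1(K_P)$, the classes $[D]$, the multiplicities and the intersection
pattern of the branch divisors depend only on the Seifert type.

\begin{lemma}\label{h01}
Let $M$ be a Seifert manifold with $b_2(M)=0$ and $c_1(K_P)\neq 0$ in
$H^2(P,\Q)$. Then $h^1(M,\OO)=h^1(P,\OO)+1$.
\end{lemma}

\pf After averaging over $E$, the group $H^1(M,\OO)$ is computed by invariant
forms. Let $\eta$ be an invariant $\bar\partial$-closed $(0,1)$-form. By
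Cartan's formula, the function $\eta(\bar\xi)$ is holomorphic, hence
constant. It vanishes if and only if $\eta$ comes from $P$. This gives an
exact sequence
\[
0\arrow H^1(P,\OO)\arrow H^1(M,\OO)\arrow\C .
\]
Suppose the last map is zero. Then each element of $\Pic^0(M)$ is the
pullback of an element of $\Pic^0(P)$. Since $b_2(M)=0$, some power $K_M^j$,
$j>0$, belongs to $\Pic^0(M)$. By uniqueness of the equivariant structure,
$K_P^j\in\Pic^0(P)$, which contradicts $c_1(K_P)\neq0$. \eop

\subsection{Well branched manifolds and their weight bundle}

\begin{definition}\label{wb}
A Seifert manifold $M$ is {\bf well branched} if
\[
b_2(M)=0,\qquad b_1(P)=0,\qquad c_1(K_P)^{n-1}\neq0,\qquad h^1(M,\OO)=1,
\]
and one of the following conditions holds.
\begin{description}
\item[(A)] For some $\epsilon=\pm1$, there are $n+1$ branch divisors whose
classes are positive multiples of $\epsilon\, c_1(K_P)$.
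\item[(B)] One has $c_1(K_P)=h_1+\dots+h_r$ in $H^2(P,\Q)$, and for each $j$
there is a non-empty set of branch divisors, without a common point, whose
classes are positive multiples of $h_j$.
\end{description}
The {\bf weight bundle} is $W:=K_M^\epsilon$ in case (A), and $W:=K_M$ in
case (B).
\end{definition}

Apart from $h^1(M,\OO)=1$, all these conditions depend only on the Seifert
type. By Lemma \ref{h01}, the remaining one is equivalent to $H^1(P,\OO)=0$.

\begin{proposition}\label{positive}
Let $M$ be well branched. Then:
\begin{description}
\item[(i)] Some positive power of $W$ is globally generated and defines a map
with $(n-1)$-dimensional image. In particular, $h^0(M,W^m)\geq cm^{n-1}$ for
some $c>0$ and all sufficiently divisible $m>0$.
\item[(ii)] $H^0(M,TM)=\C\xi$.
\end{description}
\end{proposition}

\pf (i) Since $H^1(P,\OO)=0$, two line bundles on $P$ with the same rational
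Chern class have isomorphic powers. In case (B), suitable multiples of the
divisors in the $j$-th set are therefore linearly equivalent. They have no
common point, so they define a globally generated bundle whose class is a
positive multiple of $h_j$. A power of $W$ is a product of powers of these
bundles. Case (A) is the same with $r=1$, by \eqref{nmeet}. We obtain a
holomorphic map from $P$ to a projective space. Its image has dimension
$n-1$, because $c_1(K_P)^{n-1}\neq0$.

(ii) Let $v$ be a holomorphic vector field on $M$. It suffices to find a map
of generic rank $n-1$ which is constant along both $v$ and $\xi$. Indeed,
then $v\wedge\xi=0$, and $v\in\C\xi$ because $\xi$ has no zeros.

In case (B), the flow of $v$ acts on $H^0(M,K_M^m)$ preserving the function
$s\mapsto\int_M|s|^{2/m}$, whose level sets are bounded. By Liouville's
theorem this action is trivial. We can take the map from (i).

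In case (A), choose sections $\sigma_0,\dots,\sigma_n$ of one power of $W$,
whose divisors are multiples of the $n+1$ given branch divisors. The flow of
$v$ commutes with $E$, hence it preserves each branch divisor. Therefore
$\operatorname{Lie}_v\sigma_i=c_i\sigma_i$ for some constants $c_i$. The
image of the map $\sigma=(\sigma_0:\dots:\sigma_n):M\arrow\PP^n$ is a
hypersurface, say of degree $d$. By \eqref{nmeet} it contains no coordinate
point, so its equation contains all the monomials $x_i^d$. Since this
hypersurface is preserved by $\operatorname{diag}(e^{c_0t},\dots,e^{c_nt})$,
all $c_i$ are equal. Thus $\sigma$ is constant along $v$. \eop

\section{Small deformations}

We use Kuranishi's theorem in its equivariant form (\cite{Kuranishi},
\cite{Cathelineau}). Let a compact Lie group $G$ act on a compact complex
manifold $M$ by biholomorphisms, and carry out Kuranishi's construction with
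a $G$-invariant Hermitian metric. One obtains a germ of analytic subset
$B\subset H^1(M,TM)$ and complex structures $I_b$, $b\in B$, on the smooth
manifold $M$, with $g_*I_b=I_{gb}$ for $g\in G$. Every small deformation of
$M$ is induced from this family.

\begin{proposition}\label{open}
Let $M$ be a Seifert manifold with $h^0(M,TM)=1$. Then each sufficiently
small deformation of $M$ is a Seifert manifold of the same Seifert type. If
$M$ is well branched, so are its small deformations.
\end{proposition}

\pf Let $T$ be the real torus underlying $E$. It acts trivially on
$H^1(M,TM)$, so all the structures $I_b$ are $T$-invariant. By semicontinuity,
the complex Lie group $\Aut^0(M,I_b)$ has dimension at most 1 for small $b$.
It contains $T$, hence it coincides with $T$. Therefore $(M,I_b)$ is a
Seifert manifold, and it has the same type as $M$.

If $M$ is well branched, then $h^1((M,I_b),\OO)\leq1$ by semicontinuity, and
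equality holds by Lemma \ref{h01}. The other conditions depend only on the
type. \eop

\section{Limits of Seifert manifolds}

Let $\pi:\MM\arrow\Delta$ be a proper holomorphic submersion over the disc,
with connected $n$-dimensional fibres $M_t$. Recall the following form of
Grauert's theorem (\cite{Grauert}). For a holomorphic vector bundle $V$ on
$\MM$, the sheaf $\pi_*V$ is coherent and torsion-free, hence free. A basis
of $\pi_*V$ restricts to linearly independent sections on each fibre, and to
a basis of $H^0(M_t,V)$ for all $t$ outside a discrete set.

The next theorem makes no assumption about branch divisors. Its first step is
the classical argument of Siegel, applied as in \cite{LS} to the sections
which extend to the family.

\begin{theorem}\label{closed}
Assume that $b_2(M_t)=0$, and let $W=K_{\MM/\Delta}^{\pm1}$. Let
$U\subset\Delta$ be an open set whose closure contains 0. Suppose that for
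each $t\in U$:
\begin{description}
\item[(i)] $M_t$ is a Seifert manifold, and $h^0(M_t,TM_t)=1$;
\item[(ii)] $h^0(M_t,W^m)\geq c_tm^{n-1}$ for some $c_t>0$ and all
sufficiently divisible $m>0$.
\end{description}
Then all $M_t$ with $t$ close to 0, including $M_0$, are Seifert manifolds of
one and the same type. The base of $M_0$ is Moishezon.
\end{theorem}

\pf Call $t$ {\bf general} if $t\in U$ and the maps
$\pi_*V\arrow H^0(M_t,V)$ are surjective for $V=T_{\MM/\Delta}$ and for all
$V=W^m$. This excludes a countable subset of $U$. Hence general points
accumulate at 0, and a holomorphic identity which is true on the general
fibres near $M_0$ is true on a neighbourhood of $M_0$.

\step{1} {\em For some $m>0$, the sections of $\pi_*W^m$ define a meromorphic
map of generic rank at least $n-1$ on $M_0$.}

Let $R_m\subset H^0(M_0,W^m)$ be the space of their restrictions. Its
dimension is the rank of $\pi_*W^m$. Applying (ii) at one general $t$, we
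get $\dim R_m\geq cm^{n-1}$ for all sufficiently divisible $m$.

Fix a Gauduchon metric $\omega$ on $M_0$, that is, a Hermitian form with
$dd^c\omega^{n-1}=0$ (\cite{Gauduchon}). By the Poincar\'e--Lelong formula,
the divisor $Z$ of a non-zero section of $W^m$ represents the Bott--Chern
class $m\,c_1^{BC}(W)$. Hence
\[
\int_Z\omega^{n-1}=m\int_{M_0}c_1^{BC}(W)\wedge\omega^{n-1}.
\]
By Lelong's inequality, the multiplicity of $Z$ at any point is bounded by a
fixed multiple of this volume. So there is a constant $C$ such that no
non-zero section of $W^m$ vanishes anywhere to order greater than $Cm$.

Let $r$ be the generic rank of the map given by $R_m$. Fix a non-zero
$s_0\in R_m$. Near a generic point, all ratios $s/s_0$ with $s\in R_m$ are
functions of the same $r$ local coordinates. Vanishing to order greater than
$Cm$ at this point imposes at most $(Cm+1)^r$ linear conditions. Therefore
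$\dim R_m\leq(Cm+1)^r$, and $r\geq n-1$ when $m$ is large and divisible.

\step{2} {\em The generic orbit of the limit vector field is an elliptic
curve which avoids the base locus.}

Fix such an $m$, and a basis $s_0,\dots,s_d$ of $\pi_*W^m$. By (i), the sheaf
$\pi_*T_{\MM/\Delta}$ has rank 1. Let $\xi$ be its generator. Then $\xi$ is
not identically zero on $M_0$, and on a general fibre it generates the action
of the elliptic curve $E_t$. Since $E_t$ acts trivially on $H^0(M_t,W^m)$,
\begin{equation}\label{integrals}
\xi(s_i/s_0)=0
\end{equation}
on general fibres, and hence on $\MM$. It follows that the map
$\Phi=(s_0:\dots:s_d)$ has generic rank exactly $n-1$ on $M_0$.

Choose a modification $\nu:M'\arrow M_0$, with $M'$ smooth, such that
$\Phi\circ\nu$ is holomorphic. Let $F'$ be a connected component of a generic
fibre of $\Phi\circ\nu$, and $F:=\nu(F')$. Then $F'$ is a smooth compact
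curve with trivial normal bundle. We may assume that $F$ contains a point $x$
over which $\nu$ is an isomorphism, and at which $s_0\neq0$, $\xi\neq0$ and
$\Phi$ has rank $n-1$. Thus $F'$ is the normalization of $F$.

The bundle $K_{M'}$ is the sum of $\nu^*K_{M_0}$ and an effective exceptional
divisor, which does not contain $F'$. Since $b_2(M_0)=0$, every line bundle
on $M_0$ has degree zero on $F$. By adjunction,
\[
2g(F')-2=K_{M'}\cdot F'\geq K_{M_0}\cdot F=0 .
\]
By \eqref{integrals}, the curve $F$ is tangent to $\xi$, so the flow of $\xi$
acts non-trivially on $F'$. This is possible only if $g(F')=1$ and the action
is transitive. We obtain that $F$ is a single compact orbit. Finally, $W^m$
has degree zero on $F$ and $s_0(x)\neq0$, hence $s_0$ has no zeros on $F$.

\step{3} {\em The periods of $\xi$ extend to $t=0$.}

Among the ratios $s_i/s_0$, choose $f_1,\dots,f_{n-1}$ whose differentials on
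$M_0$ are independent at $x$. These functions are holomorphic in a
neighbourhood of $F$ in $\MM$, and invariant under the flow. Hence
$(f_1,\dots,f_{n-1},\pi)$ is a submersion along $F$, and $F$ is a compact
component of one of its fibres. By Ehresmann's theorem, a neighbourhood
$\mathcal N$ of $F$ in $\MM$ is fibred by compact orbits of $\xi$. Their
period lattices vary holomorphically. Restricting to a local holomorphic
section of $\pi$ through $x$, we obtain holomorphic functions
$\tau_1(t),\tau_2(t)$ near $t=0$, independent over $\R$, which generate the
period lattice of an orbit in $\mathcal N\cap M_t$.

Let $t$ be general and small, and write $E_t=\C/\Lambda_t$, using $\xi$. The
action of $E_t$ is effective, so the orbits with period lattice $\Lambda_t$
are dense in $M_t$. By continuity, all orbits in $\mathcal N\cap M_t$ have
this lattice. Hence $\Lambda_t=\Z\tau_1(t)+\Z\tau_2(t)$, and
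\begin{equation}\label{periods}
\exp(\tau_1(t)\xi)=\exp(\tau_2(t)\xi)=\operatorname{Id}.
\end{equation}
This is a holomorphic identity, so it holds on all fibres close to $M_0$.

\step{4} After shrinking $\Delta$, \eqref{periods} gives an action of the
torus $T=\R^2/\Z^2$ on $\MM$:
\[
(u_1,u_2)\mapsto\exp\big((u_1\tau_1(t)+u_2\tau_2(t))\xi\big).
\]
On each $M_t$ it is a holomorphic action of an elliptic curve. Average an
Ehresmann connection for $\pi$ over $T$. Its parallel transport identifies
all fibres $T$-equivariantly. Therefore the action is effective on each
fibre, and all fibres are Seifert manifolds of the same type.

The functions $f_1,\dots,f_{n-1}$ descend to independent meromorphic
functions on the base of $M_0$, which is thus Moishezon. \eop

\noindent{\bf Proof of Theorem \ref{invariance}:} It suffices to consider one
family $\MM\arrow\Delta$ which has $M$ as a fibre. Let $U$ be the set of all
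$t$ for which $M_t$ is a well branched Seifert manifold of the same type as
$M$. By Proposition \ref{positive} and Proposition \ref{open}, $U$ is open.

Let $t_0\in\Delta$ be in the closure of $U$. By Proposition \ref{positive},
Theorem \ref{closed} applies at $t_0$. So $M_{t_0}$ is a Seifert manifold of
the same type, with a Moishezon base $P_0$. Let $\tilde P_0\arrow P_0$ be a
resolution. Quotient singularities are rational, hence
\[
H^1(P_0,\OO)=H^1(\tilde P_0,\OO),\qquad b_1(\tilde P_0)=b_1(P_0)=0 .
\]
Since the Hodge decomposition holds on the Moishezon manifold $\tilde P_0$,
we get $H^1(P_0,\OO)=0$. By Lemma \ref{h01}, $M_{t_0}$ is well branched.

Thus $U$ is open and closed, and $U=\Delta$. The assertion about $\Aut^0$ is
Proposition \ref{positive} (ii). \eop

\section{Products of spheres}

\subsection{The Vaisman manifolds $M(a,\ell,\alpha)$}

Let $X=X(a,\ell)$ be as in \eqref{cone}, and let $\mu_d\subset\C^*$ denote the
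group of $d$-th roots of unity. We have $\mu_N=\prod\mu_{a_i}$, where the
factor $\mu_{a_i}$ acts only on the coordinate $z_i$, and does so faithfully.
Therefore $X/\mu_N=\C^n\backslash0$ and $X/\C^*=\PP^{n-1}$. The stabilizer of
a point is the product of the groups $\mu_{a_i}$ for which $z_i=0$.

The next lemma is due to Brieskorn for $k=n+1$, and to Hamm in general
(\cite{Brieskorn}, \cite{Hamm}); see also \cite{BGK}. We include a proof,
because it will be used again for $S^3\times S^3$.

\begin{lemma}\label{spheres}
The link $\Sigma:=\{|y|=1\}\subset X$ is a homotopy sphere.
\end{lemma}

\pf Let $l$ be a prime. It divides at most one exponent, so we may assume
that the order of $\Gamma=\prod_{i>1}\mu_{a_i}$ is prime to $l$. This group
lies in the connected group $\C^*$, hence it acts trivially on homology. By
the transfer, $H_*(X,\mathbb F_l)=H_*(X/\Gamma,\mathbb F_l)$. On the other
hand,
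\[
X/\Gamma=\{(y,z_1)\mid y\neq0,\ z_1^{a_1}=\ell_1(y)\}\cong\C^n\backslash0 .
\]
Therefore $\Sigma$ is an integral homology sphere.

For $n\geq3$, the complement of hyperplanes in general position in
$\PP^{n-1}$ has abelian fundamental group, by Zariski's theorem. Its preimage
in $X$ is a principal $\C^*$-bundle, so it has nilpotent fundamental group.
This group surjects onto $\pi_1(X)$. Being nilpotent and perfect, $\pi_1(X)$
is trivial. \eop

The manifold $M=M(a,\ell,\alpha)$ is diffeomorphic to $S^1\times\Sigma$. It is
a Seifert manifold for $E=\C^*/\langle\alpha\rangle$, with branch divisors
$D_i=\{z_i=0\}$ of multiplicities $a_i$. Denoting by $h$ the hyperplane
class, we have
\begin{equation}\label{canonical}
[D_i]=\frac h{a_i},\qquad
c_1(K_P)=\Big(k-n-\sum_{i=1}^k\frac1{a_i}\Big)h .
\end{equation}
The coefficient is non-zero, because $\sum1/a_i$ is not an integer. Using
Lemma \ref{h01}, we see that $M$ is well branched, of kind (A).

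\medskip

\noindent{\bf Proof of Theorem \ref{explicit}:} The parameters
$(\ell,\alpha)$ form a connected manifold, so all $M(a,\ell',\alpha')$ are
deformation equivalent. Conversely, let $M'$ be deformation equivalent to
$M$. By Theorem \ref{invariance}, it is a well branched Seifert manifold of
the same type. Denote by $E'$, $P'$ and $D_i'$ its elliptic curve, base and
branch divisors.

\step{1} The stabilizers in $M'$ are generated by reflections, as they are in
$M$. Hence the space underlying $P'$ is a complex manifold $Q$, homeomorphic
to $\PP^{n-1}$, with $H^1(Q,\OO)=0$. By \eqref{canonical}, the images
$H_i\subset Q$ of the $D_i'$ have class $h$, and $c_1(K_Q)=-nh$.

The divisors $H_i$ are linearly equivalent, and $H_1,\dots,H_n$ have no
common point. They define a holomorphic map $u:Q\arrow\PP^{n-1}$, which is
surjective because $h^{n-1}\neq0$. Its Jacobian is a non-zero section of the
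trivial bundle $K_Q\otimes\OO(nH_1)$. So $u$ is unramified, and hence
biholomorphic. By \eqref{nmeet}, the $H_i$ are hyperplanes in general
position.

\step{2} The orbit map $\pi_1(E')\arrow\pi_1(M')=\Z$ is onto, as it is for
$M$. Therefore the universal covering $X'$ of $M'$ carries a $\C^*$-action,
and $M'=X'/\langle\alpha'\rangle$ for some $0<|\alpha'|<1$. Moreover, $X'$ is
$S^1$-equivariantly diffeomorphic to $X$, compatibly with the Seifert types.

Since $H^1(P',\OO)=0$, a $\C^*$-equivariant holomorphic line bundle on $X'$ is
determined by its equivariant Chern class. Comparing with $X$, we find that
the preimage of $D_i'$ is the divisor of a holomorphic function $z_i'$ of
weight $N/a_i$. The functions of weight $N$ on $X'$ are then the sections of
$\OO(1)$ on $Q=\PP^{n-1}$. They give a map $y':X'\arrow\C^n\backslash0$ with
$(z_i')^{a_i}=\ell_i'(y')$, where $\ell_i'$ is an equation of $H_i$.

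The map $(y',z'):X'\arrow X(a,\ell')$ is equivariant and induces the identity
on $\PP^{n-1}$. Corresponding orbits have equal stabilizers, so this map is
bijective, and therefore biholomorphic. Thus $M'\cong M(a,\ell',\alpha')$.

\step{3} The curve $E=\Aut^0(M)$ is intrinsic to $M$. So are the base and the
hyperplanes, which are ordered by their multiplicities. The group
$\langle\alpha\rangle\subset\C^*$ is recovered from $E$ and the kernel of
$\pi_1(E)\arrow\pi_1(M)$. Conversely, a linear change of $y$ and a rescaling
of the $z_i$ identify the manifolds with the same $\alpha$ and projectively
equivalent arrangements. \eop

To obtain products of {\em standard} spheres, we need the following.

\begin{lemma}\label{standard}
Let $n\geq3$ and $k=n+1$. There are infinitely many sets of pairwise coprime
exponents with $\sum1/a_i<1$ for which $\Sigma$ is diffeomorphic to
$S^{2n-1}$.
\end{lemma}

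\pf Take distinct odd primes $a_1,\dots,a_n>n+1$, with product $A$, and put
$a_{n+1}=jA+1$, where $j>0$ is divisible by $8\,|bP_{2n}|$. Here $bP_{2n}$ is
the finite group of homotopy $(2n-1)$-spheres which bound parallelizable
manifolds. We apply the criteria from \cite{Brieskorn}.

For odd $n$, the sphere is standard if the characteristic polynomial of the
monodromy takes the value $\pm1$ modulo 8 at $-1$. In our case it is a product
of cyclotomic polynomials of odd orders greater than 1. Each of them equals 1
at $-1$.

For even $n$, the sphere is standard if the signature of the Milnor fibre is
divisible by $8\,|bP_{2n}|$. Up to sign, this signature is
\[
\sum_{0<x_i<a_i}\operatorname{sign}\,\sin\Big(\pi\sum_{i=1}^{n+1}
\frac{x_i}{a_i}\Big).
\]
Fix $x_1,\dots,x_n$, and write $\sum_{i\leq n}x_i/a_i\equiv-v/A$ modulo $\Z$,
with $0<v<A$. The inequality $x_{n+1}/a_{n+1}<v/A$ is equivalent to
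$x_{n+1}\leq vj$. Hence the sum over $x_{n+1}$ equals $\pm(vj-(A-v)j)$, and
the signature is divisible by $j$. \eop

\subsection{Simply connected products}

We use the construction of Calabi and Eckmann in the following form. Let
$G=(\C^*)^2$ act effectively, holomorphically and properly on a complex
manifold $Y$, with compact quotient. Let $T\subset G$ be the compact torus,
and $C=\{(e^s,e^{\sqrt{-1}s})\mid s\in\C\}$. Then $G=T\times C$. So $Y/C$ is a
Seifert manifold for the elliptic curve $G/C$, with base $Y/G$. If $L\subset Y$
is a $T$-invariant submanifold with $Y=(G/T)\times L$, then $Y/C$ is
diffeomorphic to $L$.

\begin{proposition}\label{products}
Let $p=q=2$, or $p,q\geq3$. Then $S^{2p-1}\times S^{2q-1}$ carries well
branched Seifert structures with infinitely many different sets of
multiplicities.
\end{proposition}

\pf For $p,q\geq3$, take $Y=X_1\times X_2$, where $X_1$ and $X_2$ have
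dimensions $p$ and $q$ and are given by Lemma \ref{standard}. Then $Y/C$ is
diffeomorphic to $S^{2p-1}\times S^{2q-1}$, and its base is $P_1\times P_2$.
By \eqref{canonical}, both classes $h_j=c_1(K_{P_j})$ are positive.
Condition (B) is satisfied by the branch divisors coming from the two
factors. The multiplicities are the exponents of $X_1$ and $X_2$.

Now let $p=q=2$. Choose pairwise coprime $a_1,\dots,a_k\geq2$, $k\geq4$, with
product $N$. Choose non-degenerate bilinear forms $\beta_i$ on
$\C^2\times\C^2$, such that the curves $\{\beta_i=0\}\subset\PP^1\times\PP^1$
meet transversally and no three of them have a common point. Put
\[
Y:=\{(x,y,z)\in(\C^2\backslash0)^2\times\C^k\ \mid\
z_i^{a_i}=\beta_i(x,y),\ i=1,\dots,k\}.
\]
This is a complex manifold, and $(\lambda,\zeta)\in G$ acts on it by
\[
(x,y,z_i)\mapsto(\lambda x,\ \lambda^{-1}\zeta^Ny,\ \zeta^{N/a_i}z_i).
\]
The threefold $Y/C$ is diffeomorphic to $L=\{|x|=|y|=1\}$. Its base is
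$\PP^1\times\PP^1$, and its branch divisors $\{z_i=0\}$ have multiplicities
$a_i$. If $h$ is the class of bidegree $(1,1)$, their classes are $h/a_i$, and
\[
c_1(K_P)=\Big(\sum_{i=1}^k\Big(1-\frac1{a_i}\Big)-2\Big)h .
\]
The coefficient is positive, because $k\geq4$ and the $a_i$ are distinct.

To identify $L$, we argue as in Lemma \ref{spheres}. Given a prime $l$, we
may assume that $\Gamma=\prod_{i>1}\mu_{a_i}\subset\{\lambda=1\}$ has order
prime to $l$. Then $Y$ has the same $\mathbb F_l$-homology as
\[
Y/\Gamma=\{(x,y,z_1)\mid x\neq0,\ y\neq0,\ z_1^{a_1}=\beta_1(x,y)\}.
\]
The projection to $x$ makes this manifold a fibre bundle over
$\C^2\backslash0$ with fibre $\C^2\backslash0$. Therefore
$H_1(L,\Z)=H_2(L,\Z)=0$.

By Nori's theorem (\cite{Nori}), the complement of a union of smooth
transversal curves of positive self-intersection in a simply connected
projective surface has abelian fundamental group. As before, this implies that
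$\pi_1(L)$ is nilpotent, and hence trivial.

A closed 2-connected 6-manifold is diffeomorphic to $S^6$ or to a connected
sum of copies of $S^3\times S^3$ (\cite{Smale}). Since $L$ has a nowhere
vanishing vector field, its Euler characteristic is zero, and
$L\cong S^3\times S^3$. Thus $b_2(Y/C)=0$, and condition (A) holds.

In both constructions $h^1(\OO)=1$ by Lemma \ref{h01}, because the base is a
product of projective spaces. \eop

\noindent{\bf Proof of Theorem \ref{main}:} By Lemma \ref{standard} and
Proposition \ref{products}, $S$ carries well branched Seifert structures with
infinitely many different sets of multiplicities. By Theorem
\ref{invariance}, they lie in infinitely many deformation classes.

Put $n=p+q-1$. Since $S$ is parallelizable, the homotopy classes of almost
complex structures with a given orientation are the homotopy classes of maps
from $S$ to $SO(2n)/U(n)$. The cells of $S$ have dimensions $0$, $2p-1$,
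$2q-1$ and $2n$. The group $\pi_j(SO(2n)/U(n))$ is finite for odd $j<2n-1$,
for $j=2n$, and, when $n$ is odd, for $j=2n-1$ (see \cite{Massey}). Therefore,
unless $p=1$ and $q$ is even, there are only finitely many homotopy classes.
One of them contains infinitely many of our structures. \eop

\begin{remark}
For $n=3$, the space $SO(6)/U(3)=\C P^3$ has
$\pi_1=\pi_3=\pi_5=\pi_6=0$. Hence our structures on $S^1\times S^5$ and
$S^3\times S^3$ are homotopic to the Hopf and Calabi--Eckmann structures of
the same orientation.
\end{remark}

One series of products is not covered by Theorem \ref{main}. A holomorphic
Seifert structure on $S^3$ has at most two multiple fibres, so the product
construction gives no well branched examples when exactly one factor is $S^3$.
We leave this case open.

\begin{problem}
Does $S^3\times S^{2q-1}$, $q\geq3$, carry infinitely many deformation
classes of complex structures?
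\end{problem}

\end{document}
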